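# Graph scheduling with group completion times has no 2-approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Graph Scheduling, the edges of a multigraph are scheduled one matching at a time, so as to minimize the weighted sum of the completion times of given groups of edges. The problem is NP-hard to approximate within 2 − ε. Rohwedder and Schnaars recently achieved the ratio 2 + ε up to an additive term. We show that the ratio 2 + ε cannot be achieved outright. There is an absolute constant δ > 0 such that the time-indexed linear program has integrality gap greater than 2 + δ, even with all odd-set inequalities. Under the Unique Games Conjecture, approximation within 2 + δ is NP-hard.

## 1. Introduction

An instance of *Graph Scheduling* consists of a multigraph with edge set $E$ and nonempty groups $J\subseteq E$ with weights $w_J>0$. A *schedule* is a map $c:E\to\{1,2,\dots\}$ that gives different *slots* to edges sharing a vertex. Its cost is
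$$\sum_J w_J\max_{e\in J}c(e).$$
We write OPT for the minimum cost and $W=\sum_J w_J$. Coflow Scheduling is the case of a bipartite graph and disjoint groups.

The *time-indexed relaxation* chooses a vector $(x_{e,t})_{e\in E}$ in the convex hull of matchings for each slot $t$, subject to $\sum_t x_{e,t}=1$ for every edge. It minimizes
$$\sum_J w_J\sum_{t\ge0}\ \max_{e\in J}\ \sum_{s>t}x_{e,s}.$$
We write LP for its value.

### Previous results

The best known lower bound is that approximation within $2-\varepsilon$ is NP-hard. It is inherited from concurrent open shop and is due to Sachdeva and Saket [18], following Unique Games hardness by Bansal and Khot [2].

The ratio 2 is achievable for concurrent open shop [13] and for unit-length matroid coflows [8]. The ratio $2+\varepsilon$ is achievable when edges may be processed fractionally [12].

For Graph Scheduling, the algorithms of [1, 20] give ratio 4, as observed in [7]. Rohwedder and Schnaars [17] improved this to $1104/281<3.93$. Their main theorem gives a schedule of cost at most
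$$(2+\varepsilon)\,\mathrm{OPT}+O(1/\varepsilon)\,W. \tag{1}$$
For Coflow Scheduling, they obtained ratio $140/41$ in [16]. Cherniavskii et al. [4] improved it to $58/21<2.77$.

These results leave open whether 2 is the true approximation threshold, that is, whether the additive term in (1) can be removed. We know of no earlier lower bound above 2, either for approximability or for the relaxation.

### The new result

**Theorem 1.** There is an absolute constant $\delta>0$ with the following properties.

**(a)** There is a Graph Scheduling instance with
$$\mathrm{OPT}>(2+\delta)\,\mathrm{LP}+W/100.$$

**(b)** Assuming the Unique Games Conjecture, it is NP-hard to find a schedule of cost at most
$$(2+\delta)\,\mathrm{OPT}+W/100.$$
This holds even when the groups are disjoint, all weights equal 1, and all connected components have bounded size.

Thus, under the conjecture and $\mathrm P\ne\mathrm{NP}$, the additive term in (1) is necessary. Graph Scheduling is then strictly harder to approximate than concurrent open shop, matroid coflows, and its own fractional version.

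Part (a) is unconditional. Its fractional solution is a convex combination of integral schedules, so adding valid inequalities on the variables $x_{e,t}$ cannot close the gap.

A proof of Khot's Unique Games Conjecture [9] was announced in September 2026 [15]. Given that result, part (b) is also unconditional. We keep the hypothesis explicit.

Our $\delta$ is extremely small, and we make no attempt to optimize it. The construction is not bipartite, so whether Coflow Scheduling has a 2-approximation remains open.

### Idea of the proof

An edge spread uniformly over $T$ slots has mean completion time $(T+1)/2$. A factor of 2 therefore pays for $T+1$ slots. One spare slot is exactly what the Goldberg–Seymour theorem [3] needs, so edge-colouring obstructions at a single time scale stop at ratio 2.

To exceed 2, we need edges whose mean is slightly below $(T+1)/2$ but which still require $T+1$ slots. A vertex can have at most $T-1$ such edges. It therefore has a spare slot even with deadline $T$.

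We remove this spare slot using edges from a much longer time scale. For any two well-separated scales, we build a graph in which they cannot both finish on time. We then use 1000 scales, so that all but one must pay. The underlying obstruction is the classical parity obstruction for multiples of the Petersen graph; see [19].

The passage to hardness follows the method of Dinur–Safra [5] and Khot–Regev [10]. It also uses the principle of Kumar, Manokaran, Tulsiani and Vishnoi [11] that variables with equal fractional values can be forced to be rounded alike. We prove the version we need in full.

## 2. Templates

A *template* consists of the following data.

- A finite set $I$ of *types*. Each type $\alpha$ has a rational weight $w_\alpha>0$ and a *law* $\mu_\alpha$. The law is a finitely supported distribution on the positive integers with rational probabilities. Its distribution function is $F_\alpha$.
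- A finite family of multigraphs, called *gadgets*. Every edge $e$ has a type $\alpha(e)$, and every type occurs.

We require each gadget to have a random schedule $c$ satisfying
$$\Pr[c(e)\le t]\ \ge\ F_{\alpha(e)}(t)\qquad\text{for all edges } e \text{ and all } t. \tag{R}$$

Call a vector $D$ of positive integers, indexed by $I$, *feasible* if every gadget has a schedule with $c(e)\le D(\alpha(e))$ for all its edges. Define
$$W=\sum_\alpha w_\alpha,\qquad Y=\sum_\alpha w_\alpha\operatorname{mean}(\mu_\alpha),\qquad N=\min_{D\text{ feasible}}\ \sum_\alpha w_\alpha D(\alpha).$$

**Proposition 2.** There is a template with $N\ge 2Y+W/100+1$.

**Proposition 3.** Assume the Unique Games Conjecture. For every fixed template and every $\varepsilon>0$, it is NP-hard to distinguish $\mathrm{OPT}\le Y+\varepsilon$ from $\mathrm{OPT}\ge N-\varepsilon$ on instances of total weight $W$. In these instances, the graph is a disjoint union of copies of gadgets, the groups are disjoint, and the weights are bounded integer multiples of a common unit.

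**Proof of Theorem 1.** Take the template of Proposition 2 and set $\delta=1/(2Y+2)$.

For (a), take the disjoint union of the gadgets. Let all edges of type $\alpha$ form one group of weight $w_\alpha$. Then $\mathrm{OPT}=N$. Setting $x_{e,t}=\Pr[c(e)=t]$ for the schedules in (R) gives
$$\mathrm{LP}\le\sum_\alpha w_\alpha\sum_{t\ge0}(1-F_\alpha(t))=Y.$$
Since $\delta Y<1$, part (a) follows.

For (b), apply Proposition 3 with $\varepsilon=0.1$. We have
$$(2+\delta)(Y+0.1)+W/100\ \le\ 2Y+0.7+W/100\ <\ N-0.1.$$
An algorithm with the stated guarantee would therefore distinguish the two cases.

To obtain unit weights, first scale the weights to bounded integers. Replace a group of weight $a$ by $a$ clones of weight 1. Replace each component by one copy for every way of assigning each of its edges to a clone of that edge's group. The size grows by a constant factor, and the total weight is unchanged by cloning.

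The optimum is also unchanged by cloning. In one direction, reuse an original schedule on all copies. In the other, select the earliest-finishing clone of every group and keep only the copies that use the selected clones. ∎

## 3. Proof of Proposition 2

### 3.1 Multiples of the Petersen graph

The Petersen graph $P$ is cubic and has ten vertices. It has exactly six perfect matchings $Q_1,\dots,Q_6$. Every edge lies in exactly two of them, and any two of them share exactly one edge. Write $kP$ for the multigraph with $k$ copies of every edge.

**Lemma 4.** If $k$ is odd, then $kP$ has no schedule in $3k$ slots.

*Proof.* Since $kP$ is $3k$-regular, each slot would contain a perfect matching. Suppose $Q_a$ is used $n_a$ times. The edge shared by $Q_a$ and $Q_b$ gives $n_a+n_b=k$ for all $a\ne b$. Hence $n_1=n_2=n_3=k/2$, which is not an integer. ∎

The next lemma shows that a random schedule can confine this obstruction to its last few slots.

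**Lemma 5.** Let $d\ge8$ be an integer, and let $\lambda_1,\dots,\lambda_6\ge d/7$ sum to $d$. Suppose that $m_f=\sum_{a:f\in Q_a}\lambda_a$ is an integer for every edge $f$ of $P$. Then the multigraph with multiplicities $m_f$ has a random schedule that always ends by slot $d+6$ and satisfies
$$\Pr[c(e)=t]=1/d\qquad\text{for every edge } e \text{ and } 1\le t\le d-7.$$

*Proof.* Round the six numbers $\lambda_a(d-7)/d$ randomly up or down to integers $n_a$, preserving their expectations and their sum $d-7$. To do this, add one uniform random number from $[0,1)$ to all their partial sums, take floors, and take successive differences. Since $\lambda_a(d-7)/d\le\lambda_a-1$, we have $n_a\le\lambda_a$.

Fill the first $d-7$ slots with $n_a$ copies of each $Q_a$, in uniformly random order. An edge $f$ of $P$ occurs at most $m_f$ times, and it occurs in any given slot with probability $m_f/d$. Assign its occurrences to its parallel copies by a uniformly random injection. This gives the required probabilities.

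The unscheduled edges form a 7-regular multigraph. Each meets at most 12 others, so they can be scheduled greedily in 13 further slots. ∎

### 3.2 The laws

Fix $q=1/44$. For a large integer $T$, put
$$m(T)=\lceil 0.11\,T\rceil,\qquad M(T)=10\,m(T),\qquad L(T)=\lceil T^{1/3}\rceil .$$
Writing $M=M(T)$ and $L=L(T)$, define
$$f_T(t)=(1-q)\frac tT+q\frac t{T-1},\qquad g_T(t)=\frac{t-t/M-q}{T-1}.$$
Both functions are increasing and lie in $(0,1)$ on $[L,T-L]$. Let $\mu_T$ be the law with distribution function
$$F_T(t)=\begin{cases}
0,&t<L,\\
\min\{f_T(t),g_T(t)\},&L\le t\le T-L,\\
F_T(T-L),&T-L<t<T+6,\\
1,&t\ge T+6.
\end{cases}$$
The function $f_T$ will apply when $T$ is the shorter scale of a gadget, and $g_T$ when it is the longer scale.

**Lemma 6.** As $T\to\infty$, we have $2\operatorname{mean}(\mu_T)=T+1-\frac1{66}+o(1)$.

*Proof.* Comparing with the uniform law on $\{1,\dots,T\}$ gives
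$$\frac{T+1}2-\operatorname{mean}(\mu_T)=\sum_{t\ge0}\bigl(F_T(t)-\min\{t/T,1\}\bigr).$$
Outside $[L,T-L]$ there are $O(L)$ nonzero terms, each of size $O(L/T)$. Their total is $o(1)$.

Inside this interval, put $\theta=t/T$. Then
$$f_T(t)-\frac tT=\frac{q\theta}{T-1},\qquad g_T(t)-\frac tT=\frac{(1-T/M)\theta-q}{T-1}.$$
Since $1-T/M\to1/11=4q$, the sum converges to
$$q\int_0^1\min\{\theta,\,4\theta-1\}\,d\theta=q\Bigl(-\frac19+\frac49\Bigr)=\frac1{132}.\qquad∎$$

Choose integers $10^6\le T_1<\dots<T_{1000}$, all congruent to 3 modulo 6, such that
$$2\operatorname{mean}(\mu_{T_i})\le T_i+1-\tfrac1{70}\quad\text{for all } i,\qquad L(T_j)\ge2T_i+14\quad\text{for } i<j. \tag{2}$$
The template has two families of types.

| Type | Range | Weight | Law |
|---|---|---|---|
| $A_i$ | $1\le i\le1000$ | $1$ | $\mu_{T_i}$ |
| $B_j$ | $2\le j\le1000$ | $1/1000$ | uniform on $\{1,\dots,M(T_j)\}$ |

### 3.3 The gadgets

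There is one gadget $G_{ij}$ for each pair $i<j$. Write
$$\tau=T_i=3k,\qquad T=T_j,\qquad m=m(T),\qquad M=10m.$$
Both $k$ and $T$ are odd. A *block* is built as follows.

1. Start with $kP$ and delete one copy of each edge of $Q_1$. The remaining edges are *core edges*. They have type $A_i$.
2. For each vertex $u$ of $P$, add two vertices $p_u$ and $h_u$.
3. For each $uv\in Q_1$, add one *proxy edge* $p_up_v$ of type $A_i$.
4. Join $h_u$ to each of $u$ and $p_u$ by $(T-1)/2$ parallel edges of type $A_j$.

The gadget consists of $m$ disjoint blocks and one further vertex, the *hub*. The hub is joined to each of the $M$ vertices $h_u$ by a single edge of type $B_j$.

**Lemma 7.** The gadget $G_{ij}$ has no schedule in which the edges of types $A_i$, $A_j$ and $B_j$ finish by slots $\tau$, $T$ and $M+2000$, respectively.

*Proof.* Suppose it has one. The hub edges occupy distinct slots, so at most $\tau+(M+2000-T)$ of them lie outside $(\tau,T]$. This number is less than $m$, because
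$$\tau+2000+9m\le T^{1/3}+2009+0.99\,T<T.$$
Hence some block has all ten of its hub edges in $(\tau,T]$.

In this block, each $h_u$ has exactly $T$ edges, all scheduled by slot $T$. So $h_u$ is busy in every slot up to $T$. In each slot up to $\tau$, it is matched to $u$ or to $p_u$.

Let $uv\in Q_1$, and let $t\le\tau$ be the slot of the proxy edge $p_up_v$. In slot $t$, the vertex $h_u$ must be matched to $u$, and $h_v$ to $v$. Thus neither $u$ nor $v$ has a core edge in slot $t$.

Give slot $t$ to the deleted copy of $uv$. Doing this for all five edges of the matching $Q_1$ extends the schedule of the core edges to a schedule of $kP$ in $3k$ slots. This contradicts Lemma 4. ∎

**Lemma 8.** The gadget $G_{ij}$ satisfies (R).

*Proof.* We schedule the three types in turn.

**Type $B_j$.** Assign the hub edges to slots $1,\dots,M$ by a uniformly random bijection. Each has the required law.

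**Type $A_i$.** Each block uses one of two modes.

- *Normal mode, with probability $1-q$.* Apply Lemma 5 to $kP$, with $d=\tau$ and all $\lambda_a=k/2$. Give each proxy edge the slot of the corresponding deleted copy.
- *Special mode, with probability $q$.* Put all proxy edges in slot 1. Apply Lemma 5 to the core, with $d=\tau-1$, $\lambda_1=k/2-1$, and $\lambda_a=k/2$ for $a>1$. The hypothesis holds because $k\ge12$.

In both modes, these edges finish by slot $z:=\tau+6$. For $t\le\tau-8$, each is scheduled by slot $t$ with probability at least
$$(1-q)\frac t\tau+q\frac t{\tau-1}=f_\tau(t).$$
Since $L(\tau)\ge8$, this proves (R) for type $A_i$.

**Type $A_j$.** Fix a vertex $h_u$. Its neighbours $u$ and $p_u$ have no other neighbour through an edge of type $A_j$. We can therefore treat each $h_u$ separately.

Call a slot *blocked* if it contains the hub edge at $h_u$, or if it is slot 1 and the block is in special mode. Let $t_1<t_2<\cdots$ be the unblocked slots.

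In every unblocked slot, at least one of $u,p_u$ is free. In normal mode, this is because their edges of type $A_i$ correspond to distinct edges at one vertex of $kP$. In special mode, $p_u$ is free after slot 1. After slot $z$, both are free.

Choose a partner for $h_u$ in each of the slots $t_1,\dots,t_{T-1}$ as follows.

- In $t_1,\dots,t_z$, choose any free partner from $\{u,p_u\}$.
- In $t_{z+r}$, for $1\le r\le z$, choose the partner not chosen in $t_r$.
- In the remaining $T-1-2z$ slots, alternate between the two partners. Choose the first by an independent fair coin.

Since $T-1-2z$ is even, each partner is chosen exactly $(T-1)/2$ times. Assign the parallel edges to that partner's slots by a uniformly random bijection. At most two slots are blocked, so these edges finish by slot $T+1$.

Now let $L(T)\le t\le T-L(T)$, and let $X_t$ be the number of unblocked slots in $[1,t]$. By (2),
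$$2z\le t-2\le X_t\le T-1.$$
The first $2z$ choices are balanced. Averaging over the coin, each partner is therefore chosen $X_t/2$ times by slot $t$. Every edge $e$ of type $A_j$ at $h_u$ thus satisfies
$$\Pr[c(e)\le t]=\frac{\mathbb E X_t}{T-1}\ge\frac{t-t/M-q}{T-1}=g_T(t).$$
Together with completion by slot $T+1$, this proves (R) for type $A_j$. ∎

### 3.4 Adding up the scales

Write $M_j=M(T_j)$ and set
$$S=\sum_{j=1}^{1000}(T_j+1)+\frac1{1000}\sum_{j=2}^{1000}M_j.$$
The law of $B_j$ has mean $(M_j+1)/2$. With (2), this gives
$$2Y\le S-\frac{1000}{70}+1. \tag{3}$$

Let $D$ be feasible. For each $j$, some gadget has a vertex with $T_j-1$ edges of type $A_j$. Hence $D(A_j)\ge T_j-1$. The hubs give $D(B_j)\ge M_j$. Define
$$\Delta_j=D(A_j)-(T_j+1)+\frac{D(B_j)-M_j}{1000},$$
omitting the last term when $j=1$. Then $\Delta_j\ge-2$, and
$$\sum_\alpha w_\alpha D(\alpha)=S+\sum_j\Delta_j.$$

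If $\Delta_j<0$, then $D(A_j)\le T_j$, and for $j\ge2$ also $D(B_j)\le M_j+2000$. By Lemma 7, this cannot happen for two indices $i<j$. Hence $N\ge S-2$.

Combining this with (3) and $W<1001$ gives
$$N-2Y\ge\frac{1000}{70}-3>11.2>\frac W{100}+1.$$
This proves Proposition 2. ∎

## 4. Proof of Proposition 3

### 4.1 Two cited results

A *unique game* is a bipartite multigraph with sides $U,V$ and a permutation $\pi_a$ of $[R]=\{1,\dots,R\}$ for each edge $a=(u,v)$. We call its edges *constraints*. A labelling $\lambda:U\cup V\to[R]$ satisfies $a$ if $\lambda(v)=\pi_a(\lambda(u))$.

**Fact A (Khot–Regev [10]).** The Unique Games Conjecture implies the following. For every $\gamma>0$ there is an $R$ for which it is NP-hard to distinguish these two cases, on games in which all vertices of $V$ have the same positive degree.

- **Yes:** some labelling satisfies every constraint incident to a set $V'\subseteq V$ with $|V'|\ge(1-\gamma)|V|$.
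- **No:** no labelling satisfies more than a $\gamma$ fraction of the constraints.

Let $(\Omega,\nu)$ be a finite probability space and let $f:\Omega^R\to\{0,1\}$. Write $\operatorname{piv}_r(f)$ for the probability, over all coordinates other than $r$, that $f$ is nonconstant as a function of coordinate $r$.

**Fact B (Friedgut's junta theorem [6]; see [14, §10.3] for product spaces).** For all $\rho,K,\zeta>0$ there is an integer $b$, independent of $R$, with the following property. If every atom of $\nu$ has probability at least $\rho$ and $\sum_r\operatorname{piv}_r(f)\le K$, then some Boolean function $g$ of at most $b$ coordinates satisfies $\Pr[f\ne g]\le\zeta$.

The usual statement bounds the total influence, which is at most $\sum_r\operatorname{piv}_r(f)$.

### 4.2 The reduction

Fix a template and a small rational $\eta\in(0,1/3)$. In this section, $k$ denotes the largest number of edges in a gadget. Let $\Lambda$ be $k$ plus the largest integer in the support of any law. Put
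$$\Omega_\alpha=\operatorname{supp}(\mu_\alpha)\cup\{\Lambda\}.$$
Let $\nu_{\alpha,s}$ be the distribution that returns $\Lambda$ with probability $s$ and otherwise samples from $\mu_\alpha$.

For a gadget with edges $e_1,\dots,e_n$, call $z\in\prod_j\Omega_{\alpha(e_j)}$ *attainable* if some schedule has $c(e_j)\le z_j$ for all $j$. Increasing entries preserves attainability. A vector with at most one entry different from $\Lambda$ is attainable: schedule that edge first, and then the others one at a time.

Given a unique game, construct the following instance.

**Groups.** For every $v\in V$, $\alpha\in I$ and $x\in\Omega_\alpha^R$, create a group $(v,\alpha,x)$ of weight
$$\frac{w_\alpha\,\nu_{\alpha,2\eta}^R(x)}{|V|}.$$

**Edges.** Consider every choice of

- a gadget $H$, with edges $e_1,\dots,e_n$;
- a vertex $u\in U$ and constraints $a_j=(u,v_j)$ for $1\le j\le n$, with repetition allowed;
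- strings $x^j\in\Omega_{\alpha(e_j)}^R$ such that $\bigl(x^j_{\pi_{a_j}(r)}\bigr)_{j=1}^n$ is attainable for every $r\in[R]$.

For each choice, add a new disjoint copy of $H$. Put its edge $e_j$ in the group $(v_j,\alpha(e_j),x^j)$.

Every group is nonempty, since any one string can be combined with all-$\Lambda$ strings. The template, $\eta$ and $R$ are constants. The instance therefore has polynomial size and the form claimed in Proposition 3.

**The Yes case.** Give the group $(v,\alpha,x)$ the deadline $x_{\lambda(v)}$ if $v\in V'$, and the deadline $\Lambda$ otherwise. In a copy associated with $u$, these deadlines dominate the attainable vector for $r=\lambda(u)$. All deadlines can thus be met, and
$$\mathrm{OPT}\le Y+(2\eta+\gamma)\Lambda W. \tag{4}$$

### 4.3 A decoding lemma

**Lemma 9.** There are constants $b,\ell$, depending only on the template and $\eta$, with the following property. Let $\mathcal A\subseteq\Omega_\alpha^R$ satisfy $\nu_{\alpha,2\eta}^R(\mathcal A)\ge\eta$. Then there are $s\in[\eta,2\eta]$ and sets $C\subseteq S\subseteq[R]$, with $|C|\le b$ and $1\le|S|\le\ell$, such that every $Z\subseteq[R]\setminus S$ with $|Z|\le kb$ satisfies
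$$\Pr_{y\sim\nu_{\alpha,s}^R}\bigl[\exists x\in\mathcal A:\ x_r=\Lambda\text{ for all } r\in Z,\ \ x_r\ge y_r\text{ for all } r\notin C\bigr]\ge1-\frac1{2k}. \tag{5}$$

*Proof.* Let $f(y)=1$ if some $x\in\mathcal A$ dominates $y$ coordinatewise, and let $f(y)=0$ otherwise. The function $f$ is nonincreasing. Hence the polynomial $\varphi(s)=\mathbb E_{\nu_{\alpha,s}^R}f$ is nonincreasing on $[0,1]$, and $\varphi\ge\eta$ on $[\eta,2\eta]$. By the mean value theorem, some $s\in[\eta,2\eta]$ has $-\varphi'(s)\le1/\eta$. Fix this $s$. All probabilities below refer to $\nu_{\alpha,s}^R$.

*Choosing $C$.* Let $p$ be the smallest positive probability in any law of the template. If $f$ is nonconstant along coordinate $r$, then on that line it equals 1 at the smallest value and 0 at $\Lambda$. Differentiating the product measure gives
$$-\varphi'(s)=\sum_r\mathbb E\Bigl[\mathbb E_{y_r\sim\mu_\alpha}f(y)-f(y^{r\to\Lambda})\Bigr]\ge p\sum_r\operatorname{piv}_r(f),$$
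where $y^{r\to\Lambda}$ is $y$ with coordinate $r$ replaced by $\Lambda$. So $\sum_r\operatorname{piv}_r(f)\le1/(p\eta)$. Also, every atom of $\nu_{\alpha,s}$ has probability at least $p\eta$.

Put $\beta=1/(4k)$. Fact B gives a constant $b$, a set $C$ with $|C|\le b$, and a Boolean function $g$ of the coordinates in $C$ with $\Pr[f\ne g]\le\beta\eta/2$. Then $\Pr[g=1]\ge\eta/2$, so $\Pr[f=0\mid g=1]\le\beta$. We can therefore fix the coordinates in $C$ so that the resulting restriction $f^*$ of $f$ has $\mathbb Ef^*\ge1-\beta$.

*Choosing $S$.* For $Z\subseteq[R]\setminus C$, let $\mathcal E_Z$ be the event that $y_r=\Lambda$ for all $r\in Z$. Call $Z$ *bad* if
$$|Z|\le kb\qquad\text{and}\qquad\mathbb E[f^*\mid\mathcal E_Z]<1-2\beta.$$
The empty set is not bad. Take a maximal family $Z_1,\dots,Z_m$ of pairwise disjoint bad sets.

The events $\mathcal E_{Z_i}$ are independent and have probabilities $p_i\ge\eta^{kb}$. The covariance of $f^*$ with the indicator of $\mathcal E_{Z_i}$ is at most $-\beta p_i$. After centring and normalizing, these indicators are orthonormal. Bessel's inequality gives
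$$1\ge\operatorname{Var}f^*\ge\sum_{i=1}^m\frac{\beta^2p_i^2}{p_i(1-p_i)}\ge m\beta^2\eta^{kb}.$$
Hence $S=\{1\}\cup C\cup Z_1\cup\dots\cup Z_m$ has size at most a constant $\ell$.

By maximality, a set $Z$ disjoint from $S$ is not bad. If $|Z|\le kb$, then replacing the coordinates of $y$ in $Z$ by $\Lambda$ makes $f^*$ equal to 1 with probability at least $1-2\beta$. Whenever this happens, the definition of $f$ supplies an $x$ as in (5). ∎

### 4.4 The No case

Suppose the instance has a schedule of cost less than $(1-\eta)^2N$. We construct a labelling that satisfies a fraction of the constraints bounded below independently of $R$.

For $v\in V$ and $\alpha\in I$, let $D_v(\alpha)$ be the least integer for which the set
$$\mathcal A_{v,\alpha}=\{x:\text{ group }(v,\alpha,x)\text{ finishes by slot } D_v(\alpha)\}$$
has $\nu_{\alpha,2\eta}^R$-measure at least $\eta$. By minimality, strings of measure at least $1-\eta$ have groups that finish in slot $D_v(\alpha)$ or later. The cost is therefore at least
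$$(1-\eta)\,\frac1{|V|}\sum_v\sum_\alpha w_\alpha D_v(\alpha).$$
It follows that at least an $\eta$ fraction of the vertices $v$ have $\sum_\alpha w_\alpha D_v(\alpha)<N$.

Only a constant number $K$ of positive integer vectors satisfy this inequality. So there is a set $V^*\subseteq V$, with $|V^*|\ge\eta|V|/K$, on which $D_v$ equals one such vector $D$. By the definition of $N$, this vector is infeasible. Fix a gadget $H$, with edges $e_1,\dots,e_n$, that has no schedule meeting $D$.

Apply Lemma 9 to every $\mathcal A_{v,\alpha}$. Let $S(v)$ be the union over $\alpha$ of the resulting sets $S$. Thus $1\le|S(v)|\le|I|\ell$.

**Claim.** No $u\in U$ has constraints $a_j=(u,v_j)$, for $1\le j\le n$, such that all $v_j\in V^*$ and the sets $\pi_{a_j}^{-1}(S(v_j))$ are pairwise disjoint.

*Proof.* Suppose such constraints exist. For each $j$ separately, rename coordinates so that $\pi_{a_j}$ is the identity. Put $\mathcal A_j=\mathcal A_{v_j,\alpha(e_j)}$, and let $s_j,C_j,S_j$ be its data from Lemma 9. The set $Z_j=\bigcup_{j'\ne j}C_{j'}$ is disjoint from $S_j$ and has size at most $kb$.

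Let $c$ be the random schedule of $H$ from (R). The variable $c(e_j)$ is stochastically at most $\mu_{\alpha(e_j)}$, and hence at most $\nu_{\alpha(e_j),s_j}$. Sample $c$, and then raise each entry using a monotone coupling. This gives a random attainable vector whose $j$th entry has distribution $\nu_{\alpha(e_j),s_j}$.

Take $R$ independent copies of this vector. They form strings $y^1,\dots,y^n$ such that $y^j\sim\nu_{\alpha(e_j),s_j}^R$ and every column $(y^j_r)_j$ is attainable.

Since $n\le k$, inequality (5) and a union bound give an outcome for which there are strings $x^j\in\mathcal A_j$, for all $j$, with
$$x^j_r=\Lambda\quad(r\in Z_j),\qquad x^j_r\ge y^j_r\quad(r\notin C_j).$$
If $r$ lies in none of the sets $C_j$, the column $(x^j_r)_j$ dominates an attainable column. If $r\in C_j$, all entries of the column except possibly the $j$th equal $\Lambda$. Every column is therefore attainable.

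So the instance contains a copy of $H$ whose edge $e_j$ belongs to the group $(v_j,\alpha(e_j),x^j)$. That group finishes by slot $D(\alpha(e_j))$. The schedule of this copy meets $D$, contrary to the choice of $H$. ∎

For each $u$, take a maximal family of constraints $a=(u,v)$ with $v\in V^*$ and pairwise disjoint sets $\pi_a^{-1}(S(v))$. Let $S(u)$ be the union of these sets. By the claim, $|S(u)|\le k|I|\ell$. By maximality, $S(u)$ meets $\pi_a^{-1}(S(v))$ for every constraint $a=(u,v)$ with $v\in V^*$.

Label each $v$ uniformly from $S(v)$ and each $u$ uniformly from $S(u)$, independently. If $S(u)$ is empty, label $u$ arbitrarily. Every constraint incident to $V^*$ is satisfied with probability at least $1/(k|I|^2\ell^2)$. All vertices of $V$ have the same degree, so some labelling satisfies at least the fraction
$$\gamma_0=\frac{\eta}{K\,k\,|I|^2\ell^2}$$
of the constraints. The constant $\gamma_0$ depends only on the template and $\eta$.

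Apply Fact A with $\gamma<\min\{\gamma_0,\eta\}$. In the No case, $\mathrm{OPT}\ge(1-\eta)^2N$. In the Yes case, (4) gives $\mathrm{OPT}\le Y+3\eta\Lambda W$. Since $\Lambda$, $W$ and $N$ do not depend on $\eta$, a sufficiently small $\eta$ proves Proposition 3. This completes the proof of Theorem 1. ∎
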